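\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wle}{\preceq_{\mathrm w}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Beyond the sum of squared logarithms inequality:\\ Muirhead means and order preserving functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
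\maketitle

\begin{abstract}
\noindent The sum of squared logarithms inequality (SSLI) compares $\sum_i(\log x_i)^2$ and $\sum_i(\log y_i)^2$ for positive vectors with ordered elementary symmetric polynomials $e_k$ and equal products. We show that the same hypotheses order every Muirhead mean whose exponents lie in an interval of length one. The SSLI is an infinitesimal case, and the length one is optimal. This follows from a sharp bound for the quotient of the Muirhead means of two arbitrary positive vectors. We also determine all positive functions $f$ for which the hypotheses of the SSLI imply $e_k(f(x))\le e_k(f(y))$ for all $k$, in all dimensions: this happens exactly when $tf'(t)$ and $tf'(t)/f(t)$ are Pick functions. We close with applications to entropy and to matrix invariants.
\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{sum of squared logarithms inequality} (SSLI) has its origin in the study of the matrix logarithm and of the Hencky energy in nonlinear elasticity. It was proved for $n\le3$ by B\^{\i}rsan, Neff and Lankeit \cite{BNL}, for $n=4$ by Pompe and Neff \cite{PN}, and for all $n$ by Borisov, Neff, Sra and Thiel \cite{BNST}. We write $\R_+=(0,\infty)$, apply scalar functions to vectors componentwise, and use the following notation.

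\begin{definition}
Let $e_0=1,e_1,\dots,e_n$ be the elementary symmetric polynomials and $x,y\in\R_+^n$. We write $x\wle y$ if $e_k(x)\le e_k(y)$ for all $k$, and $x\preceq y$ if in addition $e_n(x)=e_n(y)$. The \emph{Muirhead mean} with exponent $\lambda\in\R^n$ is
\[
M_\lambda(x)=\frac1{n!}\sum_{\sigma\in S_n}x_{\sigma(1)}^{\lambda_1}\cdots x_{\sigma(n)}^{\lambda_n}\,.
\]
\end{definition}

The main theorem of \cite{BNST} is the implication
\begin{equation}\label{ssli}
x\preceq y\quad\Longrightarrow\quad\sum_{i=1}^n(\log x_i)^2\le\sum_{i=1}^n(\log y_i)^2\,.
\end{equation}
At a vertex $\lambda$ of the cube $[0,1]^n$ with $k$ entries equal to one, $M_\lambda=e_k/\binom nk$. The hypothesis of \eqref{ssli} therefore compares $M_\lambda(x)$ and $M_\lambda(y)$ at the vertices. Our first theorem extends the comparison to the entire cube, in a form that needs no assumption on $x$ and $y$.

\begin{theorem}[Muirhead means]\label{thmA}
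Let $\lambda\in\R^n$, $\alpha=\min_j\lambda_j$ and $\beta=\max_j\lambda_j$, and suppose that $\beta-\alpha\le1$. Then for all $x,y\in\R_+^n$,
\begin{equation}\label{main}
\frac{M_\lambda(x)}{M_\lambda(y)}\ \le\ \left(\frac{e_n(x)}{e_n(y)}\right)^{\alpha}\left(\max_{0\le k\le n}\frac{e_k(x)}{e_k(y)}\right)^{\beta-\alpha}.
\end{equation}
In particular,
\begin{equation}\label{mono}
x\preceq y\quad\Longrightarrow\quad M_\lambda(x)\le M_\lambda(y)\,,
\end{equation}
and $x\wle y$ holds if and only if $M_\mu(x)\le M_\mu(y)$ for all $\mu\in[0,1]^n$. If $0<\beta-\alpha<1$, then the inequality in \eqref{mono} is strict unless $x$ is a permutation of $y$.
\end{theorem}

For $n=3$ and $\lambda=(1,\frac12,0)$, for instance, the conclusion of \eqref{mono} is
\[
\sum_{i\ne j}x_i\sqrt{x_j}\ \le\ \sum_{i\ne j}y_i\sqrt{y_j}\,.
\]
To recover \eqref{ssli}, take $\lambda=(p,0,\dots,0)$ and let $p\to0$ in
\[
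nM_\lambda(x)=n+p\log e_n(x)+\frac{p^2}2\sum_{i=1}^n(\log x_i)^2+O(p^3)\,.
\]
Thus the SSLI is the second order term of \eqref{mono} along one edge of the cube.

\begin{remark}
The exponent $\beta-\alpha$ in \eqref{main} cannot be lowered, and for $n\ge3$ the bound $1$ on $\beta-\alpha$ cannot be raised, even in \eqref{mono}. Among nonnegative exponents padded with zeros, those in the unit cube are the only ones for which \eqref{mono} holds in all dimensions. These claims are proved in Proposition \ref{optimal}. In a fixed dimension, individual exponents with $\beta-\alpha>1$ can still satisfy \eqref{mono}, as $M_{(2,1,0)}=(e_1e_2-3e_3)/6$ shows. We do not classify them.
\end{remark}

The second theorem identifies all functions which carry the hypotheses of the SSLI into inequalities for \emph{every} elementary symmetric polynomial. Let $\Omega=\C\setminus(-\infty,0]$ and let $\Hp$ be the open upper half-plane. By a \emph{Pick function} we mean a function $\R_+\to\R$ with a holomorphic extension to $\Omega$ whose imaginary part is nonnegative on $\Hp$.

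\begin{theorem}[Order preserving functions]\label{thmB}
For an arbitrary function $f\colon\R_+\to\R_+$ the following are equivalent:
\begin{itemize}
\item[(i)] In every dimension, $x\preceq y$ implies $f(x)\wle f(y)$.
\item[(ii)] In every dimension, $x\preceq y$ implies $\sum_if(x_i)\le\sum_if(y_i)$ and $\prod_if(x_i)\le\prod_if(y_i)$.
\item[(iii)] $f$ is differentiable, and $tf'(t)$ and $tf'(t)/f(t)$ are Pick functions.
\end{itemize}
Moreover, $x\wle y$ implies $f(x)\wle f(y)$ in every dimension if and only if $f$ satisfies (iii) and is nondecreasing.
\end{theorem}

Condition (iii) holds for $t^p$ with $|p|\le1$. It also holds for functions that are not monotone, such as $t+2+t^{-1}$ and $t^a+t^{-b}$ with $a,b>0$, $a+b\le1$. It fails for $t+t^{-1}$ and for $\log(1+t)$, although $tf'(t)$ is a Pick function in both cases.

Earlier extensions of the SSLI mostly concern sums $\sum_i\psi(x_i)$. \v{S}ilhav\'y \cite{Sil} showed that such a sum is monotone under $\preceq$ if $t\psi'(t)$ is a Pick function, and Pompe and Neff \cite{PN} found necessary differential inequalities for $\psi$. The case $\psi(t)=t^p$, $0<p\le1$, is classical; see Kleme\v{s} \cite{Kle}. Sra \cite{Sra} obtained the SSLI and related results by integrating the pointwise inequality $P_x(t)\le P_y(t)$, $t>0$, where
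\[
P_x(t)=\prod_{i=1}^n(t+x_i)=\sum_{k=0}^ne_k(x)\,t^{n-k}\,.
\]
That inequality does not suffice for our conclusions, since it does not imply $x\wle y$: consider $P_y=P_x+\eps t(t-1)^2$ for a vector $x$ with four distinct components and small $\eps>0$.

The closest earlier result known to us is that $x\wle y$ implies $x^p\wle y^p$ for $0\le p\le1$. It covers the segments joining the origin to the vertices of the cube, and to our knowledge it is due to Efroymson, Swartz and Wendroff \cite{ESW}. We have not been able to consult their paper. We do not use it, and we claim no novelty for this implication or for further order preserving functions that it may contain.

From \cite{BNST} and from Jozsa and Mitchison \cite{JM} we take the idea of treating the coefficients of $P_x$ as independent variables and admitting complex roots. We then continue the coefficients themselves into the complex plane. Descartes' rule of signs reduces the resulting boundary values to the same problem in a lower dimension, and this makes an induction possible.

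\section{Proof of Theorem \ref{thmA}}\label{secA}
We start with three lemmas. The first is a standard way of recognizing Pick functions. For real $\tau$, the symbol $g(\tau+i0)$ denotes the limit of $g$ at $\tau$ from within $\Hp$. The letter $C$ denotes constants that may change from line to line.

\begin{lemma}\label{half}
Let $g$ be holomorphic on $\Hp$ with $|g(\tau)|\le C(|\tau|^q+|\tau|^{-q})$ for some $q\in(0,1)$. Suppose that $g(\tau+i0)$ exists and has nonnegative imaginary part for all but finitely many $\tau\in\R$. Then $\imag g\ge0$ on $\Hp$. If $g$ extends holomorphically across an open interval and is real there, then it is nondecreasing on this interval, and strictly increasing unless it is constant.
\end{lemma}
\begin{proof}
Let $\tau_1,\dots,\tau_l$ be the exceptional points, with $0$ included among them, and let $q<\gamma<1$. Put
\[
v(\tau)=\real\Bigl((-i\tau)^\gamma+\sum_{j=1}^l\bigl(-i(\tau-\tau_j)\bigr)^{-\gamma}\Bigr)\ \ge\ \cos\frac{\pi\gamma}2\,\Bigl(|\tau|^\gamma+\sum_{j=1}^l|\tau-\tau_j|^{-\gamma}\Bigr).
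\]
For $\eps>0$, the harmonic function $\imag g+\eps v$ has nonnegative lower limit at every point of $\R\cup\{\infty\}$, so it is nonnegative. Now let $\eps\to0$. On the given interval, $g'(\tau)=\lim_{\eta\downarrow0}\imag g(\tau+i\eta)/\eta\ge0$. The last claim follows from the identity theorem.
\end{proof}

Let $\Pol_n$ be the set of polynomials $P(t)=\sum_{m=0}^na_mt^m$ with $a_0,a_n>0$ and all $a_m\ge0$.

\begin{lemma}\label{descartes}
Let $P$ be a real polynomial of degree $n$ with positive leading coefficient and $P(0)\ne0$. If its coefficients have at most $l$ sign changes and $s_1,\dots,s_l$ are distinct positive zeros of $P$, then $P(t)/\prod_j(t-s_j)\in\Pol_{n-l}$.
\end{lemma}
For example, $t^3-7t+6=(t-1)(t-2)(t+3)$.
\begin{proof}
Multiplying a nonzero real polynomial by $t-s$ with $s>0$ raises the number of sign changes by at least one. This is the classical fact behind Descartes' rule \cite[Part V, Chapter 1]{PS}. Hence the quotient has no sign change. Its leading coefficient is positive and its constant term is nonzero.
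\end{proof}

A complex polynomial $P=\sum_ma_mt^m$ of degree $n$ without zeros in $[0,\infty)$ can be written as
\[
P(t)=a_n\prod_{i=1}^n(t+z_i),\qquad z\in\Omega^n .
\]
For a symmetric holomorphic function $G$ on $\Omega^n$ we put $G[P]=G(z)$. This is a continuous function of the coefficients, and it is holomorphic where the discriminant does not vanish. By Riemann's extension theorem it is holomorphic everywhere on its domain. If $G(\bar z)=\overline{G(z)}$, as will always be the case, then $G[P]$ is real for real $P$. Jensen's formula gives the bound
\begin{equation}\label{jensen}
|a_n|\prod_{i=1}^n\max\{1,|z_i|\}\ =\ |a_0|\prod_{i=1}^n\max\{1,|z_i|^{-1}\}\ \le\ \sum_{m=0}^n|a_m|\,.
\end{equation}
The next lemma describes how the $z_i$ reach the boundary of $\Omega$ along a line of polynomials.

\begin{lemma}\label{pencil}
Let $A,B$ be nonzero real polynomials without a common positive zero, with $\deg B<\deg A$. Put $P_\tau=A+\tau B$ and assume that $P_\tau(0)\ne0$ for $\tau\ne0$. Then $P_\tau$ has no zero in $[0,\infty)$ for $\tau\in\Hp$, and its positive zeros are simple for all but finitely many real $\tau$.

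If $\tau_0$ is real and $s$ is a simple positive zero of $P_{\tau_0}$, then exactly one $z_i$ tends to $-s$ as $\tau\to\tau_0$ in $\Hp$. It does so from the upper half-plane if $B(s)P_{\tau_0}'(s)>0$, and from the lower half-plane if $B(s)P_{\tau_0}'(s)<0$.
\end{lemma}
\begin{proof}
If $P_\tau(s)=0$ with $s>0$, then $B(s)\ne0$ and $\tau=-A(s)/B(s)$ is real. A multiple zero is also a zero of $A'B-AB'\not\equiv0$, which leaves finitely many values of $s$ and hence of $\tau$. A simple zero continues to a holomorphic function $-z_i(\tau)$ near $\tau_0$. This function is real for real $\tau$, and $z_i'(\tau_0)=B(s)/P_{\tau_0}'(s)$.
\end{proof}

We call a function $F$ \emph{regular} if it is holomorphic on $\Omega$, real on $\R_+$, and its restriction to $\Hp$ extends holomorphically across $(-\infty,0)$. We then write $F^+(s)=F(-s+i0)$ for $s>0$. The limit at $-s$ from below is $\overline{F^+(s)}$. The following proposition is the central step.

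\begin{proposition}\label{perm}
Let $F_1,\dots,F_n$ be regular functions such that
\begin{itemize}
\item[(a)] $|F_j(z)|\le C\max\{1,|z|\}^q$ on $\Omega$ for some $q\in(0,1)$, and $F_j(z)$ tends to a limit $F_j(0)\ge0$ as $z\to0$;
\item[(b)] $\imag F_j^+(s)\ge0$ for $s>0$;
\item[(c)] $\imag\bigl(F_i^+(r)\overline{F_j^+(s)}+F_j^+(r)\overline{F_i^+(s)}\bigr)\ge0$ for $i\ne j$ and $r>s>0$.
\end{itemize}
Let $G(z)=\sum_{\sigma\in S_n}\prod_jF_j(z_{\sigma(j)})$. Then $G[P]$ is nonnegative on $\Pol_n$ and nondecreasing in each of $a_0,\dots,a_{n-1}$. If (b) is strict for every $j$ and (c) is strict for some pair $i,j$, then $G[P]$ is strictly increasing in each of these coefficients.
\end{proposition}
\begin{proof}
We use induction on $n$, with $G=1$ for $n=0$. Let $G_j$ and $G_{ij}$ be the analogous functions of $n-1$ and $n-2$ variables in which $F_j$, respectively $F_i$ and $F_j$, are omitted. By induction they are nonnegative on $\Pol_{n-1}$ and $\Pol_{n-2}$.

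Fix $P\in\Pol_n$ and $m\in\{0,\dots,n-1\}$. Let $P_\tau$ be obtained by replacing $a_m$ with $\tau$, so that Lemma \ref{pencil} applies with $B=t^m$. The function $g(\tau)=G[P_\tau]$ is holomorphic on $\Omega$ and real on $\R_+$. By (a) and \eqref{jensen}, $|g(\tau)|\le C(1+|\tau|)^q$. We compute $g(\tau+i0)$ at each $\tau<0$ for which the positive zeros of $P_\tau$ are simple.

If $m=0$, then $P_\tau$ has one sign change and one positive zero $s$, and $P_\tau'(s)>0$. By Lemma \ref{descartes}, $R=P_\tau/(t-s)$ lies in $\Pol_{n-1}$. By Lemma \ref{pencil}, one $z_i$ reaches $-s$ from above, while the others converge to those of $R$. Therefore
\begin{equation}\label{jump1}
g(\tau+i0)=\sum_jF_j^+(s)\,G_j[R]\,.
\end{equation}

If $m\ge1$, then $P_\tau$ has two sign changes and $P_\tau(0)>0$. Either it has no positive zero, in which case $g(\tau+i0)$ is real, or it has exactly two, $s<r$, with $P_\tau'(s)<0<P_\tau'(r)$. In the second case $R=P_\tau/((t-s)(t-r))$ lies in $\Pol_{n-2}$. The point $-r$ is reached from above and $-s$ from below, so
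\begin{equation}\label{jump2}
g(\tau+i0)=\sum_{i<j}\bigl(F_i^+(r)\overline{F_j^+(s)}+F_j^+(r)\overline{F_i^+(s)}\bigr)\,G_{ij}[R]\,.
\end{equation}

By (b) and (c), $\imag g(\tau+i0)\ge0$ in all cases. Lemma \ref{half} shows that $g$ is nondecreasing on $\R_+$, and by continuity on $[0,\infty)$ if $m\ge1$. Lowering the coefficients one at a time, we obtain
\[
G[P]\ \ge\ \lim_{\eps\downarrow0}G[a_nt^n+\eps]\ =\ n!\prod_jF_j(0)\ \ge\ 0\,,
\]
which completes the induction.

If (b) is strict for every $j$, the same induction gives $G>0$ on $\Pol_n$. Indeed, \eqref{jump1} is then not real, so for $m=0$ the nonnegative function $g$ is strictly increasing. If (c) is also strict for some pair, then \eqref{jump2} is not real either. Two positive zeros do occur for all sufficiently negative $\tau$, so $g$ is strictly increasing for $m\ge1$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
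Let first $\mu\in(0,1)^n$ and $F_j(z)=z^{\mu_j}$, with the principal branch. Then $G=n!\,M_\mu$ and $F_j^+(s)=s^{\mu_j}e^{i\pi\mu_j}$. Condition (a) holds and (b) is strict. The expression in (c) equals
\[
\sin\bigl(\pi(\mu_i-\mu_j)\bigr)\,\bigl(r^{\mu_i}s^{\mu_j}-r^{\mu_j}s^{\mu_i}\bigr)\,,
\]
and both factors have the sign of $\mu_i-\mu_j$. Hence $M_\mu[P]$ is nondecreasing in $a_0,\dots,a_{n-1}$, and strictly increasing if the $\mu_j$ are not all equal. By continuity in $\mu$, it is nondecreasing for all $\mu\in[0,1]^n$.

Now put $\delta=\beta-\alpha$, $\mu_j=\lambda_j-\alpha$ and $\nu_j=\beta-\lambda_j$, so that $\mu,\nu\in[0,1]^n$. The reversed polynomial $P^*(t)=t^nP(1/t)$ corresponds to the numbers $1/z_i$. For $P\in\Pol_n$, the $z_i$ are positive or occur in conjugate pairs, whence $\prod_iz_i^\delta=(a_0/a_n)^\delta$. It follows that
\[
\Phi(P):=a_n^\delta\,M_\mu[P]=a_0^\delta\,M_\nu[P^*]\,.
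\]
The first expression is nondecreasing in $a_0,\dots,a_{n-1}$ and the second in $a_1,\dots,a_n$. Thus $\Phi$ is nondecreasing in every coefficient. If $K$ denotes the maximum in \eqref{main}, then $P_x\le KP_y$ coefficientwise, and so
\[
M_\mu(x)=\Phi(P_x)\le\Phi(KP_y)=K^\delta M_\mu(y)\,.
\]
Since $M_\lambda=e_n^\alpha M_\mu$, this proves \eqref{main}.

If $x\wle y$, then $K=1$. This gives \eqref{mono} and the inequalities on $[0,1]^n$, and the converse follows by evaluating at the vertices. Finally, if $0<\delta<1$, we can subtract a constant $c$ from all $\lambda_j$ to obtain a nonconstant $\mu\in(0,1)^n$. Then $M_\lambda=e_n^cM_\mu$, and strictness follows from the first paragraph.
\end{proof}

It remains to justify the claims of optimality. Note that $x\preceq y$ is preserved if both vectors are multiplied by the same positive number, or if the same component is appended to both.

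\begin{proposition}\label{optimal}\leavevmode
\begin{itemize}
\item[(i)] If $\beta>\alpha$, then \eqref{main} fails when the exponent $\beta-\alpha$ is replaced by a smaller one.
\item[(ii)] If $n\ge3$ and $p>1$, then \eqref{mono} fails for $\lambda=(p,0,\dots,0)$.
\item[(iii)] Let $\lambda\in[0,\infty)^d$. Then \eqref{mono} holds for $(\lambda,0,\dots,0)\in\R^n$ for every $n\ge d$ if and only if $\lambda\in[0,1]^d$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Take $x=(r,1,\dots,1,r^{-1})$ and $y=(1,\dots,1)$ with $r\to\infty$. The left side of \eqref{main} is at least $r^{\beta-\alpha}/n!$, while $e_n(x)=e_n(y)$ and the maximum lies in $[1,r]$.

(ii) For $0<\eps\le\frac12$ we have
\[
x=(2,\eps,\eps)\ \preceq\ y=\Bigl(1+\eps,\,1+\eps,\,\frac{2\eps^2}{(1+\eps)^2}\Bigr)\,.
\]
As $\eps\to0$, $\sum_ix_i^p\to2^p$ and $\sum_iy_i^p\to2$. For $n>3$, append ones to both vectors.

(iii) Sufficiency is contained in Theorem \ref{thmA}. For necessity, let $x\preceq y$ in $\R_+^3$ and append $N$ ones to both vectors. With $(N)_d=N(N-1)\cdots(N-d+1)$,
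\[
(N+3)_d\,M_{(\lambda,0,\dots,0)}(x,1,\dots,1)=(N)_d+(N)_{d-1}\sum_{j=1}^d\sum_{i=1}^3x_i^{\lambda_j}+O(N^{d-2})\,.
\]
Letting $N\to\infty$ gives $\sum_{i,j}x_i^{\lambda_j}\le\sum_{i,j}y_i^{\lambda_j}$. Replacing $x,y$ by $cx,cy$ and letting $c\to\infty$, we find $\sum_ix_i^p\le\sum_iy_i^p$ for $p=\max_j\lambda_j$. By (ii), $p\le1$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secB}
For monotone $f$, the sufficiency of (iii) will follow from Proposition \ref{perm}. In general, however, $e_k(f(z))$ need not be a Pick function of a single coefficient. For $f(t)=t+2+t^{-1}$, for example, $e_n(f(z))=P(1)^2/(a_0a_n)$ is quadratic in $a_1,\dots,a_{n-1}$. We therefore split an increase of $a_m$ into two moves, each of which keeps $P(1)$ fixed:
\begin{itemize}
\item[1.)] we transfer weight from the terms of degree less than $m$ to $t^m$;
\item[2.)] we transfer weight from the terms of degree greater than $m$ to $t^m$.
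\end{itemize}

\begin{proposition}\label{twosided}
Let $F$ be regular, with $|F(z)|\le C\max\{|z|,|z|^{-1}\}^q$ on $\Omega$ for some $q\in(0,1)$. Suppose that $w=F^+$ takes values in $\Omega$, that $\imag w$ and $\arg w\in(-\pi,\pi)$ are nondecreasing, and that $w(1)>0$. Let $E_k(z)=e_k(F(z_1),\dots,F(z_n))$. Then $E_k[P]$ is nonnegative on $\Pol_n$ and nondecreasing in each of $a_1,\dots,a_{n-1}$.
\end{proposition}
\begin{proof}
We use the symbol $E_k$ in every dimension, with $E_k=0$ if $k$ is negative or exceeds the number of variables. For both lines $P_\tau$ used below, the leading coefficient is constant and $P_\tau(0)$ is a positive multiple of $\tau$. By \eqref{jensen}, the function $g(\tau)=E_k[P_\tau]$ therefore satisfies $|g(\tau)|\le C(|\tau|^q+|\tau|^{-q})$.

\emph{Nonnegativity.} We use induction on $n$, the case $n=0$ being trivial. Let $A=P-a_0$ and $P_\tau=A+\tau$. For $\tau<0$ there is exactly one positive zero $s$, given by $\tau=-A(s)$. As in \eqref{jump1},
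\begin{equation}\label{jump3}
g(\tau+i0)=E_k[R]+w(s)E_{k-1}[R]\,,\qquad R=P_\tau/(t-s)\in\Pol_{n-1}\,.
\end{equation}
At $\tau_0=-A(1)$ we have $s=1$, so $g_0=g(\tau_0+i0)\ge0$ by induction. Since this zero is simple and $F$ is regular, $g$ extends holomorphically from $\Hp$ across $\tau_0$. Hence
\[
\widetilde g(\tau)=\frac{g(\tau)-g_0}{\tau_0-\tau}
\]
satisfies the same growth bound as $g$. For $\tau<0$, $\tau\neq\tau_0$, the denominator $A(s)-A(1)$ has the sign of $s-1$, and $(s-1)\imag w(s)\ge0$. Thus $\imag\widetilde g(\tau+i0)\ge0$ by \eqref{jump3}. On $\R_+$ the function $\widetilde g$ is real, so it is nondecreasing there by Lemma \ref{half}. As it tends to $0$ at infinity, it is nonpositive. This gives $E_k[P]=g(a_0)\ge g_0\ge0$.

\emph{Move 1.)} Let $1\le m\le n-1$ and write $P=L+a_mt^m+U$, where $L$ and $U$ consist of the terms of degree less than and greater than $m$. Consider $P_\tau=A+\tau B$ with
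\[
A=\bigl(a_m+L(1)\bigr)t^m+U\,,\qquad B=L-L(1)t^m\,.
\]
Then $P_1=P$, and $P_\tau\in\Pol_n$ for $0<\tau\le1$. The polynomial $A$ is positive on $\R_+$, while $B$ is positive on $(0,1)$ and negative on $(1,\infty)$. Let $\tau\ne0$ be real and such that the positive zeros of $P_\tau$ are simple. At each of them $\tau B=-A<0$.

If $\tau<0$, then $P_\tau$ has one sign change and one positive zero $s$. Here $B(s)>0$, so $s<1$, and $P_\tau'(s)>0$. By Lemmas \ref{descartes} and \ref{pencil}, formula \eqref{jump3} holds again, and its imaginary part is nonpositive.

If $\tau>0$, only the coefficient of $t^m$ can be negative. Either there is no positive zero and $g(\tau+i0)$ is real, or there are exactly two, $s<r$. In the second case $B$ is negative at both, so $1<s<r$. Since $P_\tau'(s)<0<P_\tau'(r)$, the point $-s$ is now reached from above and $-r$ from below. With $R=P_\tau/((t-s)(t-r))\in\Pol_{n-2}$ we obtain
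\[
g(\tau+i0)=E_k[R]+\bigl(w(s)+\overline{w(r)}\bigr)E_{k-1}[R]+w(s)\overline{w(r)}\,E_{k-2}[R]\,.
\]
The imaginary part is again nonpositive, because $\imag w(s)\le\imag w(r)$ and $0\le\arg w(s)\le\arg w(r)<\pi$.

Lemma \ref{half}, applied to $-g$, now gives
\begin{equation}\label{move}
E_k[P]\ \le\ E_k\bigl[\theta L+\bigl(a_m+(1-\theta)L(1)\bigr)t^m+U\bigr]\qquad\text{for }0<\theta\le1\,.
\end{equation}

\emph{Move 2.)} The function $F(1/z)$ has the boundary values $\overline{w(1/s)}$, so it also satisfies the assumptions. Applying \eqref{move} to this function and to the reversed polynomial, we see that \eqref{move} remains true with the roles of $L$ and $U$ exchanged. Performing both moves with the same $\theta$ yields
\[
E_k[P]\ \le\ E_k\bigl[\theta P+(1-\theta)P(1)t^m\bigr]\ =\ E_k\Bigl[P+\frac{1-\theta}\theta\,P(1)\,t^m\Bigr]\,,
\]
since a constant factor does not change the roots. As $\theta$ runs through $(0,1]$, the increment of $a_m$ runs through $[0,\infty)$.
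\end{proof}

For the converse direction we need two classical results. By Nevanlinna's representation \cite[Chapter II]{Don}, the Pick functions are exactly the functions
\begin{equation}\label{nev}
h(z)=c+(z-1)u(z)\,,\qquad u(z)=b+\int_{[0,\infty)}\frac{\dd\rho(s)}{z+s}\,,
\end{equation}
where $c\in\R$, $b\ge0$ and $\rho$ is a nonnegative measure with $\int(1+s)^{-1}\dd\rho(s)<\infty$. By Widder's theorem \cite{Wid}, see \cite[Theorem 1]{Sok}, a smooth function $u$ on $\R_+$ has the form given in \eqref{nev} if and only if
\begin{equation}\label{widder}
(-1)^{N-j}(t^ju)^{(N)}\ge0\qquad\text{for all }0\le j\le N\,.
\end{equation}
The next lemma is the converse of \v{S}ilhav\'y's criterion. It combines \eqref{widder} with the necessary condition of Pompe and Neff \cite[Theorem 2.4]{PN}, and we include it for completeness.

\begin{lemma}\label{necessary}
Let $\psi\colon\R_+\to\R$ be continuous, and suppose that $x\preceq y$ implies $\sum_i\psi(x_i)\le\sum_i\psi(y_i)$ in every dimension. Then $\psi$ is differentiable and $t\psi'(t)$ is a Pick function.
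\end{lemma}
\begin{proof}
Assume first that $\psi$ is smooth, and put $h=t\psi'$. Let $0\le j\le N$, and let $x\in\R_+^{N+2}$ have distinct components. For small $\tau\ge0$ we have $P_x+\tau t^{j+1}=P_{y(\tau)}$ with $y(0)=x$ and $x\preceq y(\tau)$. Differentiating $\sum_i\psi(y_i(\tau))$ at $\tau=0$ gives
\[
0\ \le\ \sum_i\frac{\psi'(x_i)(-x_i)^{j+1}}{\prod_{l\ne i}(x_l-x_i)}\ =\ (-1)^{N-j}\sum_i\frac{x_i^jh(x_i)}{\prod_{l\ne i}(x_i-x_l)}\,.
\]
The last sum is a divided difference. Letting the $x_i$ coalesce, we get $(-1)^{N-j}(t^jh)^{(N+1)}\ge0$. Put $u=(h-h(1))/(t-1)$ and $v=t^j(h-h(1))$. Then $v^{(N+1)}=(t^jh)^{(N+1)}$ and $v(1)=0$, so that
\[
(t^ju)^{(N)}(t)=\int_0^1\theta^N\,v^{(N+1)}\bigl(1+\theta(t-1)\bigr)\dd\theta\,.
\]
Thus $u$ satisfies \eqref{widder}, and $h$ is a Pick function.

In general, mollify $\psi$ in the variable $\log t$. Since $\preceq$ is invariant under scaling, this gives smooth functions $\psi_l$ which satisfy the hypothesis and converge to $\psi$ locally uniformly. The Pick functions $h_l=t\psi_l'$ are nondecreasing, so
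\[
\frac{\psi_l(1)-\psi_l(1/2)}{\log2}\ \le\ h_l(1)\ \le\ h_l(2)\ \le\ \frac{\psi_l(4)-\psi_l(2)}{\log2}\,.
\]
In \eqref{nev} we have $c=h(1)$ and $b+\int(2+s)^{-1}\dd\rho=h(2)-h(1)$. Hence the $h_l$ are locally uniformly bounded on $\Omega$. By Montel's theorem a subsequence converges to a Pick function $h$, and $\psi(t)=\psi(1)+\int_1^th(s)s^{-1}\dd s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Statement (ii) consists of the cases $k=1$ and $k=n$ of (i).

Assume (ii). The relation $(\sqrt{ab},\sqrt{ab})\preceq(a,b)$ shows that $s\mapsto f(e^s)$ is midpoint convex. The relation $(t,t^{-1})\preceq(2,\frac12)$ shows that $f(t)\le f(2)+f(\frac12)$ for $1\le t\le2$. A midpoint convex function on $\R$ that is bounded above on an interval is continuous \cite{BD}. Lemma \ref{necessary}, applied to $f$ and to $\log f$, now gives (iii).

Assume (iii), with $f$ not constant, and put $h=tf'$ and $\ell=tf'/f$. As primitives of $h(z)/z$ and $\ell(z)/z$, both $f$ and $\log f$ extend holomorphically to $\Omega$. In particular $f$ has no zeros there. The function $h$ is not constant, since $c\log t+c'$ is not positive on $\R_+$ for $c\neq 0$. Hence $\imag h>0$ on $\Hp$, and the identity $h=f\ell$ shows that $f$ takes no negative value on $\Hp$. Therefore $f(\Omega)\subseteq\Omega$, and the extension of $\log f$ is the principal logarithm of $f$. For $z=re^{i\vartheta}\in\Hp$ we have
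\begin{equation}\label{polar}
r\,\partial_r\imag f=\imag h\ge0\,,\qquad r\,\partial_r\arg f=-\partial_\vartheta\log|f|=\imag\ell\ge0\,.
\end{equation}
By \eqref{nev}, $|h(t)|\le C(t+t^{-1})$ on $\R_+$. Integrating this and using \eqref{polar}, we obtain
\begin{equation}\label{growth}
|f(z)|\le f(|z|)\le C\max\{|z|,|z|^{-1}\}\qquad\text{for }z\in\Omega\,.
\end{equation}

Fix $q\in(0,1)$ and put $F(z)=f(z^q)$. It suffices to prove the required inequalities for $F$ and let $q\to1$. The function $F$ is regular and bounded by $C\max\{|z|,|z|^{-1}\}^q$. Its boundary values $w(s)=f(s^qe^{i\pi q})$ lie in $\Omega$, and $\imag w$ and $\arg w$ are nondecreasing by \eqref{polar}. There are three cases.

\emph{Case 1: $f$ is nondecreasing.} By \eqref{growth}, the functions $f(\eps z)$, $0<\eps\le1$, are locally uniformly bounded on $\Omega$. As $\eps\to0$ they converge on $\R_+$ to the constant $f(0+)\ge0$, and by Vitali's theorem they do so locally uniformly on $\Omega$. Hence $F(z)\to f(0+)$ as $z\to0$. Consequently $\imag w\ge0$ and $0\le\arg w<\pi$. Take $F_1=\dots=F_k=F$ and $F_{k+1}=\dots=F_n=1$ in Proposition \ref{perm}. Conditions (a) and (b) hold, and the expression in (c) is one of
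\[
2|w(r)w(s)|\sin\bigl(\arg w(r)-\arg w(s)\bigr)\,,\qquad\imag w(r)-\imag w(s)\,,\qquad0\,.
\]
All three are nonnegative. Since $G(z)=k!\,(n-k)!\,e_k(F(z))$, we conclude that already $x\wle y$ implies $F(x)\wle F(y)$.

\emph{Case 2: $f$ is nonincreasing.} The function $f(1/t)$ is nondecreasing and satisfies (iii), because $-h(1/t)$ and $-\ell(1/t)$ are Pick functions. Since $e_k(x^{-1})=e_{n-k}(x)/e_n(x)$, the relation $x\preceq y$ implies $x^{-1}\preceq y^{-1}$, and Case 1 applies.

\emph{Case 3: $f$ is not monotone.} Then $\imag w$ takes both signs, for otherwise Lemma \ref{half} would apply to $F$ or to $-F$. Thus $w(s_0)>0$ for some $s_0>0$, and $F(s_0z)$ satisfies the assumptions of Proposition \ref{twosided}. If $x\preceq y$, then $x/s_0\preceq y/s_0$, and that proposition gives $F(x)\wle F(y)$.

This proves (i). Case 1 also proves the sufficiency part of the last assertion. Conversely, a function that preserves $\wle$ satisfies (i), and the case $n=1$ shows that it is nondecreasing.
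\end{proof}

\section{Applications and Connections}

\subsection{Relation to entropy}
A vector $x\in\R_+^n$ defines a probability distribution $\pi^k(x)$ on the $k$-element subsets $I$ of $\{1,\dots,n\}$ by $\pi^k_I(x)=\prod_{i\in I}x_i/e_k(x)$. Let $H_p(\pi)=\frac1{1-p}\log\sum_I\pi_I^p$ be the R\'enyi entropy of order $p$, and let $H_1$ be its limit as $p\to1$, the Shannon entropy.

\begin{corollary}
Let $x,y\in\R_+^n$, and suppose that $\max_{0\le j\le n}e_j(x)/e_j(y)$ is attained at $k\in\{1,\dots,n-1\}$. Then $H_p(\pi^k(x))\le H_p(\pi^k(y))$ for $0<p\le1$.
\end{corollary}
\begin{proof}
Let $\lambda$ have $k$ entries equal to $p<1$ and $n-k$ entries equal to $0$. Then \eqref{main} reads $e_k(x^p)/e_k(x)^p\le e_k(y^p)/e_k(y)^p$, which is the claim. The case $p=1$ follows by continuity.
\end{proof}

The assumption holds if $x\wle y$ and $e_k(x)=e_k(y)$. For $k=1$ this recovers the monotonicity of the Shannon entropy discussed in \cite{BNST,JM}.

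\subsection{The inequality in terms of matrix invariants}
For an $n\times n$ matrix $X$, let $I_k(X)$ be the $k$-th elementary symmetric polynomial of its eigenvalues. For a positive definite matrix $U$, the SSLI controls the Frobenius norm of the Hencky strain $\log U$. Theorem \ref{thmA} controls the moment generating function of this strain in a randomly rotated frame.

\begin{corollary}
Let $U,V$ be real symmetric positive definite matrices with $\det U=\det V$ and $I_k(U)\le I_k(V)$ for all $k$. Let $A$ be a real symmetric matrix whose eigenvalues lie in an interval of length one. Then, with the normalized Haar measure,
\[
\int_{\mathrm O(n)}\exp\tr\bigl(Q^TAQ\log U\bigr)\dd Q\ \le\ \int_{\mathrm O(n)}\exp\tr\bigl(Q^TAQ\log V\bigr)\dd Q\,.
\]
\end{corollary}
\begin{proof}
We may assume that $U$ and $V$ are diagonal, with diagonals $x\preceq y$. The entries of the diagonal $\lambda(Q)$ of $Q^TAQ$ lie between the extreme eigenvalues of $A$. By invariance under permutation matrices, the left side equals $\int M_{\lambda(Q)}(x)\dd Q$, and similarly on the right. Now apply \eqref{mono}.
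\end{proof}

\subsection{Matrices with nonnegative invariants}
Borisov, Neff, Sra and Thiel point to a connection with the $Q_0$-matrices of Hershkowitz \cite{Her}, that is, complex matrices with $I_k(X)\ge0$ for all $k$. If such a matrix is invertible, then $\det(t+X)\in\Pol_n$. Our propositions were proved on all of $\Pol_n$, so they apply to its eigenvalues even when these are not real.

\begin{corollary}
Let $X$ be an invertible $Q_0$-matrix with eigenvalues $z_1,\dots,z_n$. Then $M_\lambda(z)\ge0$ for all $\lambda\in[0,1]^n$. Moreover, $f(X)$ is an invertible $Q_0$-matrix for every $f$ satisfying condition (iii) of Theorem \ref{thmB}.
\end{corollary}
\begin{proof}
The first claim follows from Proposition \ref{perm} and continuity in $\lambda$. For the second we may assume that $f$ is not constant. The set $\Pol_n$ is invariant under reversal and under scaling of the variable. In each of the three cases in the proof of Theorem \ref{thmB}, Proposition \ref{perm} or \ref{twosided} therefore gives $e_k(f(z^q))\ge0$. Let $q\to1$, and recall that $f$ has no zeros in $\Omega$.
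\end{proof}

\end{document}
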